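# Dependence and Complexity Without Truncation: a Short Proof of the Deb–Mukherjee Maximal Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb and Mukherjee bounded the expected supremum of a $\beta$-mixing empirical process by a weighted bracketing entropy integral, with no summability condition on the mixing coefficients. We give a short, self-contained proof of their theorem that uses no truncation, no coupling and no exponential inequality. It rests on two observations. First, a chain of increasing lower brackets has non-negative links. Second, the downward deviations of a finite class obey a maximal inequality that involves no pointwise upper bound on its members. We derive this inequality from an identity for the Hellinger distance and a telescoping sum of conditional entropies. Ordinary chaining then gives the theorem, with explicit constants and under slightly weaker hypotheses.

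**Keywords:** $\beta$-mixing, bracketing entropy, chaining, Hellinger distance, long-range dependence.

## 1. Introduction

Rates of convergence in nonparametric estimation are commonly obtained from bounds on
$$
\mathbb E\sup_{f\in\mathcal F}|\mathbb G_n(f)|,\qquad \mathbb G_n(f):=\frac1{\sqrt n}\sum_{i=1}^n\big(f(X_i)-Pf\big),\tag{1.1}
$$
where the observations share the law $P$. For dependent data, such a bound has to account for both the size of $\mathcal F$ and the memory of the sequence. The main theorem of Deb and Mukherjee [5, Theorem 2.1] does so for every $\beta$-mixing rate. It implies that sufficiently rich classes retain their i.i.d. rates under long-range dependence.

The proof in [5] follows the classical method of adaptive truncation. Berbee's coupling makes blocks of observations independent, so that Bernstein's inequality applies. That inequality needs a sup-norm bound on each link of the chain, so the chain is stopped, separately at each point $x$, when its bracket becomes too wide. The stopping produces six terms to estimate, one of which needs a separate lemma on weak norms of quantile functions. This suggests the question:

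> *Can the same bound be reached by ordinary chaining, without truncating the links?*

We show that it can, by treating the two signs of $\mathbb G_n$ separately.

### 1.1. Main contributions

*An illustration with independent data.* Suppose the $X_i$ are i.i.d. and $h\ge0$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
$$
\mathbb E\exp\big(-\lambda\mathbb G_n(h)\big)\le\exp\big(\lambda^2Ph^2/2\big),\qquad\lambda\ge0.\tag{1.2}
$$
Thus the lower tail is sub-Gaussian, however large $\|h\|_\infty$ may be. Now approximate $f$ by lower brackets $f_0\le f_1\le\dots\le f_S\le f$. Then
$$
-\mathbb G_n(f)\le-\mathbb G_n(f_0)-\sum_{s=1}^S\mathbb G_n(f_s-f_{s-1})+\sqrt n\,P(f-f_S).\tag{1.3}
$$
Each link $f_s-f_{s-1}$ is non-negative and only its lower tail matters, so there is nothing to truncate. The other sign is handled by passing to $-\mathcal F$.

We carry this idea over to dependent data.

1. *A one-sided inequality for finite classes.* Proposition A.1 replaces (1.2) under $\beta$-mixing. Its proof shows that the maximizing function is nearly independent of a typical block of data, in Hellinger distance. A change of measure in that distance needs only a variance and a one-sided bound.

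2. *The full theorem from one telescoping sum.* Applying Proposition A.1 to (1.3) gives Theorem 2.1, which contains [5, Theorem 2.1] (Corollary 2.1). The argument needs no stopping rule, truncation levels or weak-norm lemma. It also does without the three results imported in [5]: Berbee's lemma, Bernstein's inequality and Rio's covariance inequality. Beyond basic measure theory, we use only the inequalities of Jensen and Cauchy–Schwarz.

### 1.2. Literature review

Adaptive truncation is due to Bass [3] and Ossiander [9]; see Pollard [11] for a streamlined account. Doukhan, Massart and Rio [7] combined it with coupling for summable $\beta$-mixing coefficients, and [5] removed the summability. These are the two closest works. The method remains the standard one, and is used in the recent study of strongly mixing data by Dedecker, Kroll, Merlevède and Wendler [6]. Phandoidaen and Richter [10] use a variant based on clipping. Pouzo [12] treats arbitrary mixing rates by coupling and generic chaining, but his bound includes a sup-norm complexity of $\mathcal F$, which the hypotheses below do not control.

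From [5] we keep the scale-dependent block lengths, an idea that goes back to [7], and the final comparison of a sum with an integral. Running maxima of lower brackets appear in van de Geer [14] and in [5], where they are subsequently truncated.

The other ingredients also have precedents. The bound (1.2) is well known; see Maurer [8]. Controlling a data-dependent choice through the information it carries is the method of Russo and Zou [13] and Xu and Raginsky [16]. It was applied one observation at a time by Bu, Zou and Veeravalli [4], and combined with chaining by Asadi, Abbe and Verdú [2]. Our conditioning on a delayed past is akin to the delayed learner of Abélès, Clerico and Neu [1] and to the blocking of Yu [17]. Lemma A.1 is a variant of known variance bounds (see [7] and Viennet [15]), and Hellinger inequalities such as Lemma A.2 are folklore.

The contributions here are Proposition A.1 and the use of the sign of the links to avoid truncation. We have not found either in earlier work.

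### 1.3. Notation

Write $[n]=\{1,\dots,n\}$, $x_+=x\vee0$ and $Ph=\int h\,dP$. The law of $U$ is $P_U$, and $\|\mu-\nu\|_{\rm TV}=\sup_A|\mu(A)-\nu(A)|$. All functions are measurable.

Throughout, $\phi:[0,\infty)\to[0,\infty)$ is convex, non-decreasing and not identically zero, with $\phi(0)=0$. For $y>0$ there is then a unique $\phi^{-1}(y)$, and $\phi(x)\le y$ exactly when $x\le\phi^{-1}(y)$. The Orlicz norm
$$
\|h\|_\phi:=\inf\{t>0:\ P\phi(h^2/t^2)\le1\}
$$
is monotone in $|h|$. By monotone convergence, $\|h\|_\phi\le\delta$ with $\delta>0$ implies $P\phi(h^2/\delta^2)\le1$. Put
$$
\omega(t):=t\,\phi^{-1}(1/t)\quad(0<t\le1),\qquad\omega(0):=0,\qquad\kappa:=\sqrt{\omega(1)}.
$$
Because $\phi(x)/x$ and $\phi^{-1}$ are non-decreasing,
$$
\omega\text{ is non-decreasing},\qquad\kappa^2t\le\omega(t)\le\int_0^t\phi^{-1}(1/u)\,du.\tag{1.4}
$$

For probability measures $\mu,\nu$ with densities $p,r$ relative to a common dominating measure, the Hellinger distance is $d(\mu,\nu):=\|\sqrt p-\sqrt r\|_{L_2}$, and $\mathrm{KL}(\mu\|\nu):=\int p\log(p/r)$.

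If $W$ takes at most $N$ values and $p(w\mid U)=\mathbb P(W=w\mid U)$, its conditional Shannon entropy is $\mathrm{Ent}(W\mid U):=-\mathbb E\log p(W\mid U)$. Jensen's inequality for $-x\log x$ gives
$$
0\le\mathrm{Ent}(W\mid U,Z)\le\mathrm{Ent}(W\mid U)\le\mathrm{Ent}(W)\le\log N.\tag{1.5}
$$

## 2. Maximal inequalities with Orlicz bracketing

We first specify how dependence and complexity are measured.

**Definition 2.1** ($\beta$-mixing). For random elements $U$ and $Z$, let $\beta(U,Z):=\|P_{U,Z}-P_U\otimes P_Z\|_{\rm TV}$.

**Assumption 2.1.** Each of $X_1,\dots,X_n$ has law $P$. There are numbers $1=\beta_0\ge\beta_1\ge\dots\ge0$ such that
$$
\beta\big((X_1,\dots,X_k),(X_{k+q+1},\dots,X_n)\big)\le\beta_q\qquad(k\ge1,\ q\ge0,\ k+q<n).
$$

A strictly stationary $\beta$-mixing sequence satisfies this assumption with the coefficients of [5, Definition 2.1].

**Definition 2.2** (Bracketing number). A $\delta$-bracket is a set $\{f:\ell\le f\le u\text{ pointwise}\}$ with $\|u-\ell\|_\phi\le\delta$. The least number of $\delta$-brackets that cover $\mathcal F$ is $\mathscr N_{[\,]}(\delta,\mathcal F,\|\cdot\|_\phi)$.

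Fix $\sigma>0$ and a non-increasing function $\mathbb H:(0,\sigma]\to[0,\infty)$ with $\log\mathscr N_{[\,]}(\delta,\mathcal F,\|\cdot\|_\phi)\le\mathbb H(\delta)$. For $L\ge1$ define
$$
q_n(L):=\min\{q\in[n]:\ \beta_q\le qL/n\}.
$$
The minimum exists because $\beta_n\le1$, and it is non-increasing in $L$. The block length at scale $\delta$ and the variance factor are
$$
\tilde q(\delta):=q_n\Big(1+\sum_{k\ge0:\ 2^{-k}\sigma\ge\delta}\mathbb H(2^{-k}\sigma)\Big),\qquad V(q):=\sum_{i=0}^{q-1}\omega(\beta_i).
$$
Here $\tilde q$ is exactly the function $\tilde q_{n,\beta}$ of [5], since $\beta_0=1$ rules out $q=0$ in their definition.

**Assumption 2.2.** The class $\mathcal F$ is countable, and $\|f\|_\phi\le\sigma$ and $\|f\|_\infty\le b$ for all $f\in\mathcal F$. The function $R:(0,\sigma]\to[0,\infty)$ is non-increasing and satisfies
$$
V(\tilde q(\delta))\,\big(1+\mathbb H(\delta)\big)\le R(\delta).\tag{2.1}
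$$

**Theorem 2.1** (Main theorem). *Under Assumptions 2.1 and 2.2, for every $0<\eta\le\sigma/2$,*
$$
\mathbb E\sup_{f\in\mathcal F}|\mathbb G_n(f)|\le384\int_\eta^\sigma\sqrt{R(u)}\,du+8\kappa\sqrt n\,\eta+16\,b\,\tilde q(\sigma)\frac{1+\mathbb H(\sigma)}{\sqrt n}.
$$

The original statement is a special case.

**Corollary 2.1** (Deb and Mukherjee [5, Theorem 2.1]). *Let*
$$
\Lambda_{\phi,\beta}(q):=\sum_{i=0}^q\int_0^{\beta_i}\phi^{-1}(1/u)\,du.
$$
*Suppose Assumptions 2.1 and 2.2 hold, with (2.1) replaced by the existence of a non-decreasing function $\Lambda_n^\star$ such that*
$$
\Lambda_{\phi,\beta}(\tilde q(\delta))\le\Lambda_n^\star(\delta),\qquad\Lambda_n^\star(\delta)\big(1+\mathbb H(\delta)\big)\le R(\delta).
$$
*If $a>0$ and $C_0\ge1$ satisfy*
$$
C_0\int_{a/(2^6\sqrt n)}^\sigma\sqrt{R(u)}\,du\le a\le8\sqrt n\,\sigma,
$$
*then, with $C=384+\sqrt{\phi^{-1}(1)}/8$,*
$$
\mathbb E\sup_{f\in\mathcal F}|\mathbb G_n(f)|\le C\Big(a+b\,\tilde q(\sigma)\frac{1+\mathbb H(\sigma)}{\sqrt n}\Big).
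$$

**Remark 2.1** (Comparison with [5]). Theorem 2.1 does not require strict stationarity or $b\ge1$. Nor does it require that $\phi$ be differentiable or superlinear, or that $\int_0^1\phi^{-1}(1/u)\,du<\infty$. In particular $\phi(x)=x$ is allowed, and then $V(q)\le q$. This gives a bound for $L_2(P)$ brackets under $\beta$-mixing alone, whereas [5, Section 4] treats such brackets under an additional $\rho$-mixing condition.

**Remark 2.2** (Uniform brackets). The proof uses only that the norm is monotone in $|h|$ and satisfies (A.1) below, for a non-decreasing $\omega$ with $\omega(t)\ge t\,\omega(1)$. The sup norm has these properties with $\omega(t)=t$. Hence Theorem 2.1 also holds for $L_\infty$ brackets, with $\kappa=1$, $b=\sigma$ and $V(q)=\sum_{i=0}^{q-1}\beta_i$; compare [5, Theorem 3.1].

## 3. Conclusion and future research

Brackets carry an order as well as a size, and using the order makes truncation unnecessary. Dependence then enters only through an inequality for finite classes. Two questions remain outside our scope.

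- **Tail bounds.** The inequality (1.3) is deterministic, so a deviation version of Proposition A.1 would give tail bounds for the supremum.
- **Weaker mixing conditions.** Lemma A.3 relies on total variation. An analogue of Proposition A.1 under $\alpha$-mixing would need a different argument.

## References

[1] B. Abélès, E. Clerico and G. Neu. Generalization bounds for mixing processes via delayed online-to-PAC conversions. arXiv:2406.12600.

[2] A. R. Asadi, E. Abbe and S. Verdú. Chaining mutual information and tightening generalization bounds. *NeurIPS*, 2018.

[3] R. F. Bass. Law of the iterated logarithm for set-indexed partial sum processes with finite variance. *Z. Wahrsch. Verw. Gebiete* 70 (1985), 591–608.

[4] Y. Bu, S. Zou and V. V. Veeravalli. Tightening mutual information-based bounds on generalization error. *IEEE J. Sel. Areas Inf. Theory* 1 (2020), 121–130.

[5] N. Deb and D. Mukherjee. Trade-off between dependence and complexity for nonparametric learning — an empirical process approach. arXiv:2401.08978.

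[6] J. Dedecker, M. Kroll, F. Merlevède and M. Wendler. The empirical process of strongly mixing data. arXiv:2612.26461.

[7] P. Doukhan, P. Massart and E. Rio. Invariance principles for absolutely regular empirical processes. *Ann. Inst. H. Poincaré Probab. Statist.* 31 (1995), 393–427.

[8] A. Maurer. A bound on the deviation probability for sums of non-negative random variables. *J. Inequal. Pure Appl. Math.* 4 (2003), Article 15.

[9] M. Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* 15 (1987), 897–919.

[10] N. Phandoidaen and S. Richter. Empirical process theory for locally stationary processes. arXiv:2007.05737.

[11] D. Pollard. Maximal inequalities via bracketing with adaptive truncation. *Ann. Inst. H. Poincaré Probab. Statist.* 38 (2002), 1039–1052.

[12] D. Pouzo. Maximal inequalities for empirical processes under general mixing conditions. arXiv:2402.11394.

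[13] D. Russo and J. Zou. Controlling bias in adaptive data analysis using information theory. *AISTATS*, 2016.

[14] S. van de Geer. *Empirical Processes in M-Estimation.* Cambridge University Press, 2000.

[15] G. Viennet. Inequalities for absolutely regular sequences: application to density estimation. *Probab. Theory Related Fields* 107 (1997), 467–492.

[16] A. Xu and M. Raginsky. Information-theoretic analysis of generalization capability of learning algorithms. *NeurIPS*, 2017.

[17] B. Yu. Rates of convergence for empirical processes of stationary mixing sequences. *Ann. Probab.* 22 (1994), 94–116.

## Appendix A: Proof of main results

Section A.1 states three lemmas and the inequality for finite classes that they imply. Their proofs are in Appendix B. Sections A.2 and A.3 deduce the results of Section 2. Assumption 2.1 is in force throughout.

### A.1. Auxiliary lemmas

The first lemma bounds the variance of a block sum.

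**Lemma A.1.** *Let $h$ be bounded with $\|h\|_\phi\le\delta$, where $\delta>0$. For every measure $\lambda\le P$ of total mass at most $t\le1$,*
$$
\int h^2\,d\lambda\le\delta^2\omega(t).\tag{A.1}
$$
*Consequently $P|h|\le\kappa\delta$, and for every set $B\subseteq[n]$ of at most $q$ consecutive indices,*
$$
\mathrm{Var}\Big(\sum_{i\in B}h(X_i)\Big)\le5|B|\,\delta^2V(q).
$$

The second is a change of measure in which no lower bound on the integrand appears.

**Lemma A.2.** *Let $\mu,\nu$ be probability measures and $d=d(\mu,\nu)$. Then $d^2\le2\|\mu-\nu\|_{\rm TV}\le2$ and $d^2\le\mathrm{KL}(\mu\|\nu)$. If $g$ is bounded, $g\le M$ and $\int g\,d\nu=0$, then*
$$
\int g\,d\mu\le2d\,\|g\|_{L_2(\nu)}+Md^2.\tag{A.2}
$$

The third says that a variable with few values cannot depend strongly on many blocks. Given $q\in[n]$, split $[n]$ into $m=\lceil n/q\rceil$ consecutive blocks $B_1,\dots,B_m$ of length $q$, the last possibly shorter. Put $Z_j:=(X_i)_{i\in B_j}$ and $U_j:=(Z_1,\dots,Z_{j-2})$, with $U_1$ and $U_2$ constant.

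**Lemma A.3.** *Let $W$ be a function of $(X_1,\dots,X_n)$ with at most $N$ values. Let $\mu_j:=P_{W,U_j,Z_j}$ and $\nu_j:=P_{W,U_j}\otimes P_{Z_j}$. Then*
$$
\sum_{j=1}^md(\mu_j,\nu_j)^2\le4\log N+\frac{4n\beta_q}{q}.
$$

When $\log N=L$, the block length $q_n(L)$ balances these two terms. This leads to the key estimate.

**Proposition A.1.** *Let $L\ge1$, $\delta>0$, $c\ge0$ and $q=q_n(L)$. Let $\mathcal G$ be a non-empty set of at most $e^L$ bounded functions, each satisfying $h\ge-c$ and $\|h\|_\phi\le\delta$. Then*
$$
\mathbb E\max_{h\in\mathcal G}\big(-\mathbb G_n(h)\big)\le24\,\delta\sqrt{V(q)L}+\frac{8cqL}{\sqrt n}.
$$

For non-negative functions we may take $c=0$, and the second term vanishes.

### A.2. Proof of Theorem 2.1

Put
$$
\delta_s:=2^{-s}\sigma,\qquad L_s:=1+\sum_{k=0}^s\mathbb H(\delta_k),\qquad\tilde q_s:=\tilde q(\delta_s)=q_n(L_s).
$$
Let $S\ge0$ be the largest integer with $\delta_{S+1}\ge\eta$. Then $\delta_S<4\eta$.

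**The chain.** For each $0\le s\le S$, cover $\mathcal F$ by at most $e^{\mathbb H(\delta_s)}$ $\delta_s$-brackets. For $f\in\mathcal F$, let $\ell_s^f$ be the lower end of the first of these that contains $f$, and set
$$
f_s:=\max\{-b,\ \ell_0^f,\dots,\ell_s^f\}.
$$
Then $-b\le f_0\le\dots\le f_S\le f\le b$ and $\|f-f_s\|_\phi\le\delta_s$. As $f$ varies, $(f_0,\dots,f_s)$ takes at most $e^{L_s-1}$ values. The classes
$$
\mathcal G_0:=\{f_0:f\in\mathcal F\}\cup\{0\},\qquad\mathcal G_s:=\{f_s-f_{s-1}:f\in\mathcal F\}\cup\{0\}\quad(1\le s\le S)
$$
therefore satisfy $|\mathcal G_s|\le e^{L_s-1}+1\le e^{L_s}$.

Every member of $\mathcal G_s$ has norm at most $2\delta_s$. For $s=0$ this is the triangle inequality, and for $s\ge1$ it follows from $0\le f_s-f_{s-1}\le f-f_{s-1}$.

Since $f-f_S\ge0$, Lemma A.1 gives
$$
-\mathbb G_n(f-f_S)\le\sqrt n\,P(f-f_S)\le4\kappa\sqrt n\,\eta.
$$
Telescoping as in (1.3), and using $0\in\mathcal G_s$, we obtain
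$$
\sup_{f\in\mathcal F}\big(-\mathbb G_n(f)\big)_+\le\sum_{s=0}^S\max_{h\in\mathcal G_s}\big(-\mathbb G_n(h)\big)+4\kappa\sqrt n\,\eta.
$$
Apply Proposition A.1 with $c=b$ for $s=0$ and with $c=0$ for $s\ge1$. This gives
$$
\mathbb E\sup_{f\in\mathcal F}\big(-\mathbb G_n(f)\big)_+\le48\sum_{s=0}^S\delta_s\sqrt{V(\tilde q_s)L_s}+4\kappa\sqrt n\,\eta+\frac{8b\,\tilde q_0L_0}{\sqrt n}.\tag{A.3}
$$

**Bound on the sum.** For $k\le s$ we have $L_k\le L_s$, so $\tilde q_s\le\tilde q_k$. By (2.1),
$$
V(\tilde q_s)L_s\le\sum_{k=0}^sV(\tilde q_k)\big(1+\mathbb H(\delta_k)\big)\le\sum_{k=0}^sR(\delta_k).
$$
The square root is subadditive, $\sum_{s\ge k}\delta_s=2\delta_k=4(\delta_k-\delta_{k+1})$, and $R$ is non-increasing. Hence
$$
\sum_{s=0}^S\delta_s\sqrt{V(\tilde q_s)L_s}\le4\sum_{k=0}^S(\delta_k-\delta_{k+1})\sqrt{R(\delta_k)}\le4\int_\eta^\sigma\sqrt{R(u)}\,du.
$$
So the right side of (A.3) is at most half the bound claimed in the theorem.

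**The other sign.** The class $-\mathcal F$ satisfies the same hypotheses, because a bracket $[\ell,u]$ for $f$ gives the bracket $[-u,-\ell]$ for $-f$. The same estimate therefore holds for $\mathbb E\sup_{f\in\mathcal F}(\mathbb G_n(f))_+$. Adding the two proves the theorem. ∎

### A.3. Proof of Corollary 2.1

By (1.4), $V(q)\le\Lambda_{\phi,\beta}(q)$, so (2.1) holds. Apply Theorem 2.1 with $\eta=a/(2^6\sqrt n)\le\sigma/8$. Its first term is at most $384a/C_0\le384a$, and its second equals $\kappa a/8$. ∎

## Appendix B: Proofs of supplementary results

**Proof of Lemma A.1.** For (A.1), the case $\lambda=0$ is trivial. Since $\omega$ is non-decreasing, we may assume that $\lambda$ has mass exactly $t>0$. Jensen's inequality for the probability measure $\lambda/t$ gives
$$
\phi\Big(\frac1t\int\frac{h^2}{\delta^2}\,d\lambda\Big)\le\frac1t\,P\phi\Big(\frac{h^2}{\delta^2}\Big)\le\frac1t,
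$$
which is (A.1). Taking $\lambda=P$ gives $(P|h|)^2\le Ph^2\le\kappa^2\delta^2$.

For $k\ge1$, let $\rho^+-\rho^-$ be the Jordan decomposition of $P_{X_i,X_{i+k}}-P\otimes P$. Then $\rho^+\le P_{X_i,X_{i+k}}$ and $\rho^-\le P\otimes P$, and each has mass $\beta(X_i,X_{i+k})\le\beta_{k-1}$. Thus (A.1) applies with $t=\beta_{k-1}$ to all four of their marginals, and
$$
\big|\mathrm{Cov}\big(h(X_i),h(X_{i+k})\big)\big|\le\int\frac{h(x)^2+h(y)^2}{2}\,d(\rho^++\rho^-)(x,y)\le2\delta^2\omega(\beta_{k-1}).
$$
Summing over pairs and using $\omega(1)=\omega(\beta_0)\le V(q)$,
$$
\mathrm{Var}\Big(\sum_{i\in B}h(X_i)\Big)\le|B|\,\delta^2\Big(\omega(1)+4\sum_{k=1}^{q-1}\omega(\beta_{k-1})\Big)\le5|B|\,\delta^2V(q).\qquad∎
$$

**Proof of Lemma A.2.** Let $p,r$ be densities of $\mu,\nu$. The total variation bound follows from $(\sqrt p-\sqrt r)^2\le|p-r|$. The inequality $\log x\ge2(1-x^{-1/2})$ gives $\mathrm{KL}(\mu\|\nu)\ge2-2\int\sqrt{pr}=d^2$. Finally,
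$$
\int g\,d\mu=\int g\,(p-r)=2\int g\sqrt r\,(\sqrt p-\sqrt r)+\int g\,(\sqrt p-\sqrt r)^2.
$$
Apply Cauchy–Schwarz to the first term on the right, and $g\le M$ to the second. ∎

**Proof of Lemma A.3.** Let $p_j(w\mid u)$ and $p_j(w\mid u,z)$ be the conditional probabilities of $W=w$ given $U_j=u$ and given $(U_j,Z_j)=(u,z)$. We insert an intermediate law $\pi_j$ between $\mu_j$ and $\nu_j$:
$$
\begin{aligned}
\mu_j(w,du,dz)&=p_j(w\mid u,z)\,P_{U_j,Z_j}(du,dz),\\
\pi_j(w,du,dz)&:=p_j(w\mid u)\,P_{U_j,Z_j}(du,dz),\\
\nu_j(w,du,dz)&=p_j(w\mid u)\,P_{U_j}(du)\,P_{Z_j}(dz).
\end{aligned}
$$
Put $e_j:=\mathrm{Ent}(W\mid Z_1,\dots,Z_j)$, with $e_{-1}=e_0:=\mathrm{Ent}(W)$. By Lemma A.2 and (1.5),
$$
d(\mu_j,\pi_j)^2\le\mathrm{KL}(\mu_j\|\pi_j)=\mathrm{Ent}(W\mid U_j)-\mathrm{Ent}(W\mid U_j,Z_j)\le e_{j-2}-e_j.
$$
These bounds telescope, and their sum is at most $e_{-1}+e_0\le2\log N$.

Since $\sum_wp_j(w\mid u)=1$, we also have
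$$
d(\pi_j,\nu_j)^2\le2\|\pi_j-\nu_j\|_{\rm TV}=2\beta(U_j,Z_j).
$$
This vanishes for $j\le2$. For $j\ge3$ it is at most $2\beta_q$, because $U_j$ ends at index $k=(j-2)q$ and $Z_j$ begins at index $k+q+1$. There are at most $n/q$ such $j$, so these terms sum to at most $2n\beta_q/q$.

The lemma follows from $d(\mu_j,\nu_j)^2\le2d(\mu_j,\pi_j)^2+2d(\pi_j,\nu_j)^2$. ∎

**Proof of Proposition A.1.** Let $W\in\mathcal G$ be the first maximizer of $-\mathbb G_n(h)$ in a fixed ordering of $\mathcal G$. With the notation of Lemma A.3, put $d_j:=d(\mu_j,\nu_j)$ and $D:=\sum_jd_j^2$. That lemma and $\beta_q\le qL/n$ give $D\le8L$. Also $D\le2m\le2n$, so
$$
D\le8(L\wedge n).\tag{B.1}
$$

For $h\in\mathcal G$ and $z=(x_i)_{i\in B_j}$, define
$$
g_j(h,u,z):=\sum_{i\in B_j}\big(Ph-h(x_i)\big).
$$
Under $\nu_j$, the coordinate $z$ has law $P_{Z_j}$ and is independent of $h$. Conditioning on $h$ and applying Lemma A.1, we get
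$$
\int g_j\,d\nu_j=0,\qquad\int g_j^2\,d\nu_j\le5|B_j|\,\delta^2V(q).
$$
Moreover $g_j\le q(\kappa\delta+c)$, since $Ph\le\kappa\delta$ and $h\ge-c$. Now apply (A.2) to each block, and then Cauchy–Schwarz with $\sum_j|B_j|=n$:
$$
\sqrt n\ \mathbb E\max_{h\in\mathcal G}\big(-\mathbb G_n(h)\big)=\sum_{j=1}^m\int g_j\,d\mu_j\le2\delta\sqrt{5nV(q)D}+\kappa\delta qD+cqD.\tag{B.2}
$$

It remains to absorb the middle term. Minimality of $q$ gives $\beta_{q-1}\ge(q-1)L/n$, which is also true when $q=1$. Using (1.4), $\beta_0=1$, the inequality $1+(q-1)^2\ge q^2/2$ and (B.1),
$$
\frac{V(q)}{\kappa^2}\ge\sum_{i=0}^{q-1}\beta_i\ge1+\frac{(q-1)^2L}{n}\ge\frac{q^2(L\wedge n)}{2n}\ge\frac{q^2D}{16n}.
$$
Hence $\kappa\delta qD\le4\delta\sqrt{nV(q)D}$. Since $D\le8L$ and $(2\sqrt5+4)\sqrt8<24$, the right side of (B.2) is at most
$$
24\,\delta\sqrt{nV(q)L}+8cqL.
$$
Dividing by $\sqrt n$ proves the proposition. ∎
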